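\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\n}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\title{An elementary proof of convergence for the space-split sensitivity algorithm in Anosov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ruelle's formula expresses the linear response of an Anosov diffeomorphism as a series. The space-split sensitivity (S3) algorithm evaluates this series by writing the perturbation as an unstable vector field plus a coboundary. Chandramoorthy and J\'ez\'equel \cite{CJ} proved that the algorithm converges, using spaces of anisotropic distributions. We give a short proof of their theorem without such spaces. Once the unstable direction is known, every object in the algorithm comes from a geometric series in one contracting operator on tensor fields. The same contraction, combined with the classical decay of correlations, controls the coboundary term. The proof also covers $\cC^1$ observables and hyperbolic attractors.
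\end{abstract}

\section{Introduction}

\emph{Linear response} is the derivative of a long-time average of a dynamical system with respect to a parameter. For uniformly hyperbolic maps, Ruelle expressed it as a series \cite{Rue97,Rue03,Jia}. The terms of this series are averages of exponentially large quantities, so direct sampling is very costly \cite{EHL}. Several rearrangements have been designed for numerical use \cite{CW,SW,Ni,NT}.

One of them is the space-split sensitivity (S3) algorithm of Chandramoorthy and Wang \cite{CW}, extended to unstable manifolds of any dimension by \'Sliwiak and Wang \cite{SW}. Its convergence was established by Chandramoorthy and J\'ez\'equel \cite[Theorem 2]{CJ}. Their proof combines a general theory of transfer operators on vector bundles with a variant of the spectral theory of Gou\"ezel and Liverani \cite{GL}. Our aim is to derive the same theorem by elementary means from three classical facts, each of which is also used in \cite{CJ}. We state these facts in \S\ref{sec:background}, and the algorithm and the theorem in \S\ref{sec:algorithm}.

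\subsection{Anosov diffeomorphisms and Ruelle's formula}\label{sec:background}

Throughout, $M$ is a compact smooth Riemannian manifold and $\phi : M \to M$ is a transitive Anosov diffeomorphism of class $\cC^r$, with $r>2$. Thus there are a continuous invariant splitting $TM = E_u \oplus E_s$ and constants $C>0$, $\lambda>1$ such that
\begin{equation}\label{eq:hyperbolic}
|\dd\phi^n|_{E_s}| \leq C\lambda^{-n}, \qquad |\dd\phi^{-n}|_{E_u}| \leq C\lambda^{-n} \qquad (n \geq 0).
\end{equation}
We write $\cQ$ for the orthogonal projection onto $E_u$, and set $\cP = I-\cQ$ and $J = |\det (\dd\phi|_{E_u})|$. A vector field is \emph{unstable} if it takes its values in $E_u$, and a \emph{leaf} is an unstable manifold. The SRB measure of $\phi$ is denoted by $\mu$ (see \cite{You}). Here are the three facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Unstable manifolds.} The bundle $E_u$ is H\"older continuous \cite[Theorem 19.1.6]{KH}. It is tangent to the leaves, and the local unstable manifolds are $\cC^2$ discs that depend continuously on their base point in the $\cC^2$ topology \cite{HP}, \cite[\S 3.6]{Yoc}.

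\item\label{F2} \emph{Conditional densities} \cite{PS}, \cite[Corollary 6.1.4]{LY}. Every point has a neighbourhood $U$, called a box, which is a continuous product of open discs $\Delta_z$ contained in leaves, and on which $\mu|_U = \int h_z\, m_z \,\dd\nu(z)$. Here $\nu$ is a finite measure, $m_z$ is the Riemannian volume of $\Delta_z$, and the positive density $h_z$ satisfies
\begin{equation}\label{eq:density}
\frac{h_z(x)}{h_z(y)} = \prod_{k \geq 1} \frac{J(\phi^{-k}y)}{J(\phi^{-k}x)} \qquad (x,y \in \Delta_z).
\end{equation}

\item\label{F3} \emph{Decay of correlations} \cite[Theorems 1.26 and 4.1]{Bow}, \cite{Rue76}. Let $M_1,\dots,M_p$ be the disjoint closed sets, cyclically permuted by $\phi$, on which $\phi^p$ is mixing ($p=1$ if $M$ is connected). For each $\alpha \in (0,1)$ there are $C>0$ and $\theta<1$ such that
\[
|\mu(g\circ\phi^n \cdot h)| \leq C\theta^n \n{g}_\alpha \n{h}_\alpha \qquad (n \geq 0)
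\]
for all $\alpha$-H\"older functions $g,h$ with $\int_{M_j} h\,\dd\mu = 0$ for every $j$. (For $p>1$, apply the mixing case to $\phi^p$ on each $M_j$.)
\end{enumerate}

For a vector field $X$ and a function $f$, write $Xf = \dd f\cdot X$ and $\phi_*X = (\dd\phi\cdot X)\circ\phi^{-1}$. Ruelle's series is
\begin{equation}\label{eq:Ruelle}
\Psi_\phi(X,f) = \sum_{n\geq 0}\mu\big(X(f\circ\phi^n)\big).
\end{equation}
For sufficiently smooth data, it is the derivative at $t=0$ of the SRB average of $f$ along a family $\phi_t$ with $\phi_0=\phi$ and $\partial_t\phi_t|_{t=0} = X\circ\phi$. We shall not use this interpretation, nor assume that the series converges.

\subsection{The S3 algorithm}\label{sec:algorithm}

Let $\cC^{\alpha,1}$ denote the class of $\alpha$-H\"older objects whose derivative along the leaves exists and is $\alpha$-H\"older on $M$. It contains $\cC^{1+\alpha}$; its norm $\n{\cdot}_{\alpha,1}$ is defined in \S\ref{sec:contraction}. In the formulation of \cite{CJ}, the algorithm has four steps.

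\textbf{Step 1:} Determine $\cQ$ and its derivative along the leaves.

\textbf{Step 2:} Solve $V - \cP\phi_*V = X$ and put $Y = \cQ\phi_*V$, so that
\begin{equation}\label{eq:decomposition}
X = Y + V - \phi_*V \qquad\text{with $Y$ unstable.}
\end{equation}

\textbf{Step 3:} Determine a H\"older function $\rho_Y$ such that
\begin{equation}\label{eq:ibp}
\mu(Yg) = \mu(g\rho_Y) \qquad \text{for all } g \in \cC^1.
\end{equation}

\textbf{Step 4:} For a large integer $L$, return $\mu(Vf) + \sum_{n<L}\mu(f\circ\phi^n\,\rho_Y)$.

\begin{thm}\label{thm:main}
There is $\alpha_0\in(0,1)$ such that the following holds for every $\alpha \in (0,\alpha_0]$, every vector field $X\in\cC^{\alpha,1}$ and every function $f\in\cC^1$.
\begin{enumerate}[label=(\roman*)]
\item The projection $\cQ$ belongs to $\cC^{\alpha,1}$. The equation in Step 2 has a unique bounded solution $V$, and $V,Y\in\cC^{\alpha,1}$.
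\item There is an $\alpha$-H\"older function $\rho_Y$ satisfying \eqref{eq:ibp}.
\item The series \eqref{eq:Ruelle} converges, and
\begin{equation}\label{eq:S3}
\Psi_\phi(X,f) = \mu(Vf) + \sum_{n\geq 0}\mu(f\circ\phi^n\,\rho_Y).
\end{equation}
The output of Step 4 differs from $\Psi_\phi(X,f)$ by at most $C\theta^L\n{X}_{\alpha,1}\n{f}_{\cC^1}$, where $C>0$ and $\theta<1$ do not depend on $X$, $f$ or $L$.
\end{enumerate}
Moreover, (ii) and \eqref{eq:S3} hold for every decomposition \eqref{eq:decomposition} with $Y,V\in\cC^{\alpha,1}$.
\end{thm}

Since $\alpha$ may be taken as small as we like, this contains \cite[Theorem 2]{CJ}, where $X$ and $f$ are $\cC^{1+\beta}$ for some $\beta>0$. Note that \eqref{eq:ibp} determines $\rho_Y$ almost everywhere, so \eqref{eq:S3} does not depend on how $\rho_Y$ is constructed.

\begin{remark}\label{rem:comparison}
The argument is simpler than that of \cite{CJ} in three places.

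The main one is the coboundary term. It requires $\mu(V(f\circ\phi^n))\to0$, which \cite[\S 5]{CJ} deduces from a spectral gap on an anisotropic space, after adapting \cite{GL} to the Koopman operator. Here it follows from iterating the splitting $\phi_* = \cP\phi_* + \cQ\phi_*$: the first part is a contraction, and the second produces correlations. This gives the finite identity \eqref{eq:Duhamel}, all of whose terms are exponentially small.

Next, the regularity of $E_u$, obtained in \cite[Lemma 2.17]{CJ} from high iterates of $\phi$ and spanning families of unstable vector fields, is read off from the linear equation \eqref{eq:S} for the second fundamental form of the leaves.

Finally, $\rho_Y$ is given by the formula \eqref{eq:rho}, so no separate argument is needed for its H\"older regularity. Spanning families are never used.
\end{remark}

\begin{remark}\label{rem:credit}
Many ingredients come from earlier work. From \cite{CJ} we take the class $\cC^{\alpha,1}$, the use of contracting operators on sections of bundles, the triangular structure behind Lemma \ref{lem:C1}, and the telescoping in Lemma \ref{lem:telescope}. Removing the unstable component at each time step is the idea of Chandramoorthy and Wang \cite{CW}, who apply it to partial sums of \eqref{eq:Ruelle} when $\dim E_u=1$. A gap in their passage to the limit is reported in \cite[Remark 1.1]{CJ}, with the comment that the estimates of \cite[\S 2]{CJ} could close it. Our \S\ref{sec:coboundary} applies their idea to a single term of the series, with an arbitrary vector field. Recursions for the second derivatives of the leaves, of which \eqref{eq:S} is a tensorial form, appear in \cite{CW,SW,Ni}. The series \eqref{eq:sigma} is well known; see for instance \cite{Ni}.

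A different route to the convergence of \eqref{eq:Ruelle} splits $X$ along $E_u\oplus E_s$ \cite{Rue97,Rue03,NT}. It must control the divergence of a non-differentiable unstable field, and we do not use it.
\end{remark}

The contraction is introduced in \S\ref{sec:contraction}, where it is first applied to the regularity of $\cQ$. Steps 2 and 3 are justified in \S\ref{sec:decomposition} and \S\ref{sec:unstable}. The coboundary term is treated in \S\ref{sec:coboundary}, which completes the proof of Theorem \ref{thm:main}. Hyperbolic attractors are the subject of \S\ref{sec:attractors}.

\section{A transfer operator on tensor fields}\label{sec:contraction}

This section sets up the operator $\cL$ on which the whole proof rests. We show that it contracts H\"older norms (Proposition \ref{prop:contraction}) and deduce that $\cQ \in \cC^{\alpha,1}$ (Lemma \ref{lem:Q}).

By a \emph{tensor field} we mean a vector field, a one-form, a field of endomorphisms of $TM$, or a field of bilinear maps $TM\times TM\to TM$. Embed $M$ smoothly in a Euclidean space, and each of these four bundles in a trivial bundle. A tensor field is then a map $u:M\to\R^N$, and we put
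\[
|u|_\infty = \sup_x|u(x)|, \qquad [u]_\alpha = \sup_{x\neq y}\frac{|u(x)-u(y)|}{|x-y|^\alpha}, \qquad \n{u}_\alpha = |u|_\infty+[u]_\alpha .
\]
The same notation is used for functions.

Let $\nabla$ be the Levi-Civita connection. If $u$ is a function, a vector field or a field of endomorphisms whose restriction to each leaf is $\cC^1$, its derivative along the leaves is the tensor field
\[
Du : v\longmapsto \nabla_{\cQ v}u .
\]
The space $\cC^{\alpha,1}$ consists of those $u$ for which $\n{u}_{\alpha,1} = \n{u}_\alpha+\n{Du}_\alpha$ is finite. It is complete, because on each leaf a uniform limit of $\cC^1$ maps with uniformly convergent derivatives is $\cC^1$. By the Leibniz rule, products are continuous on it. It contains $\cC^{1+\alpha}$ as soon as $\cQ$ is $\alpha$-H\"older.

Let $u$ be a vector-valued tensor field with $q\in\{0,1,2\}$ arguments. We define
\[
(\cL u)(x)(v_1,\dots,v_q) = \cP\,\dd\phi\; u(\phi^{-1}x)\big(\dd\phi^{-1}\cQ v_1,\dots,\dd\phi^{-1}\cQ v_q\big).
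\]
For a one-form we use the same formula, with $q=1$ and without the factor $\cP\,\dd\phi$. In particular, $\cL = \cP\phi_*$ on vector fields.

Fix $\alpha_1\in(0,1)$ such that $\alpha_1\leq r-2$ and $\cQ$ is $\alpha_1$-H\"older. From now on, $C>0$ and $\theta\in(0,1)$ are constants that depend only on $\phi$, $\alpha$ and the choice of norms, and they may increase from line to line.

\begin{prop}\label{prop:contraction}
There is $\alpha_0\in(0,\alpha_1]$ such that, for $0<\alpha\leq\alpha_0$, $n \geq 0$ and every tensor field $u$,
\[
|\cL^nu|_\infty\leq C\lambda^{-n}|u|_\infty, \qquad \n{\cL^nu}_\alpha\leq C\theta^n\n{u}_\alpha .
\]
Hence, if $w\in\cC^\alpha$, the equation $u=\cL u+w$ has exactly one bounded solution, namely $\sum_{n\geq0}\cL^nw\in\cC^\alpha$.
\end{prop}

\begin{proof}
The invariance of $E_u$ gives
\begin{equation}\label{eq:invariance}
\cP\,\dd\phi\,\cP = \cP\,\dd\phi, \qquad \cQ\,\dd\phi^{-1}\cQ = \dd\phi^{-1}\cQ .
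\end{equation}
So, for $n\geq1$, the operator $\cL^n$ is given by the formula for $\cL$ with $\phi^n$ in place of $\phi$. The map $\cP\,\dd\phi^n$ vanishes on $E_u$. By \eqref{eq:hyperbolic}, both $\cP\,\dd\phi^n$ and $\dd\phi^{-n}\cQ$ therefore have norm at most $C\lambda^{-n}$, and the formula for $\cL^n$ contains at least one of them. Thus
\[
\cL^nu = A_n\cdot (u\circ\phi^{-n}), \qquad |A_n|_\infty\leq C\lambda^{-n},
\]
where $A_n$ is an $\alpha_1$-H\"older matrix-valued function. (We let $A_n(x)$ vanish on the orthogonal complement in $\R^N$ of the fibre over $\phi^{-n}x$.) This proves the first bound. For $\alpha\leq\alpha_1$ it also gives
\[
[\cL^nu]_\alpha\leq |A_n|_\infty\Lip(\phi^{-n})^\alpha\,[u]_\alpha+[A_n]_\alpha|u|_\infty ,
\]
so $\cL$ is bounded on $\cC^\alpha$. Choose $m$ with $|A_m|_\infty\leq1/4$, and then $\alpha_0 \leq \alpha_1$ with $\Lip(\phi^{-m})^{\alpha_0}\leq2$. For $\alpha\leq\alpha_0$, the operator $\cL^m$ has norm at most $1/2$ for the equivalent norm $[u]_\alpha+(1+4[A_m]_\alpha)|u|_\infty$. The second bound follows. The last assertion uses the second bound for existence and the first for uniqueness.
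\end{proof}

We now fix $\alpha\in(0,\alpha_0]$. Second derivatives of $\phi$ enter through the chain rule
\begin{equation}\label{eq:chain}
\nabla_v(\phi_*W) = \dd\phi\,\nabla_{\dd\phi^{-1}v}W + H(v,\phi_*W).
\end{equation}
Here $H$ is a field of bilinear maps. In coordinates, with Christoffel symbols $\Gamma$,
\[
H_{\phi x}(\dd\phi\,a,\dd\phi\,b) = \dd^2_x\phi(a,b)+\Gamma_{\phi x}(\dd\phi\,a,\dd\phi\,b)-\dd\phi\,\Gamma_x(a,b),
\]
so $H\in\cC^\alpha$. The identity \eqref{eq:chain} only involves $W$ along a curve tangent to $\dd\phi^{-1}v$. For $v\in E_u$, it is therefore valid whenever $W$ is $\cC^1$ along the leaves.

\begin{lemma}\label{lem:Q}
The projections $\cQ$ and $\cP$ belong to $\cC^{\alpha,1}$.
\end{lemma}

\begin{proof}
By \ref{F1}, $\cQ$ is $\cC^1$ along the leaves and $D\cQ$ is bounded. We must show that $D\cQ$ is $\alpha$-H\"older. Consider the second fundamental form of the leaves,
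\[
S(v,w) = \cP(\nabla_{\cQ v}\cQ)\cQ w .
\]
Let $v\in E_u$, and let $W$ be an unstable vector field that is $\cC^1$ along the leaves. Differentiating $W=\cQ W$ gives $S(v,W)=\cP\nabla_vW$, and the same holds for $\phi_*W$. Apply $\cP$ to \eqref{eq:chain} and use \eqref{eq:invariance}:
\[
S(v,\phi_*W) = \cP\,\dd\phi\;S(\dd\phi^{-1}v,W)+\cP H(v,\phi_*W).
\]
At a given point, $\phi_*W$ can be any vector of $E_u$ (take for $W$ the image under $\cQ$ of a smooth field). Hence
\begin{equation}\label{eq:S}
S = \cL S+\cP H(\cQ\,\cdot,\cQ\,\cdot).
\end{equation}
Since $S$ is bounded, Proposition \ref{prop:contraction} shows that $S\in\cC^\alpha$.

It remains to recover $D\cQ$ from $S$. For $v \in E_u$, the endomorphism $\nabla_v\cQ$ is symmetric. Differentiating $\cQ^2=\cQ$ shows that its diagonal blocks $\cQ(\nabla_v\cQ)\cQ$ and $\cP(\nabla_v\cQ)\cP$ vanish. Therefore $\nabla_v\cQ = S(v,\cdot)+{}^tS(v,\cdot)$, and $D\cQ\in\cC^\alpha$.
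\end{proof}

\section{The S3 decomposition}\label{sec:decomposition}

We turn to Step 2.

\begin{prop}\label{prop:decomposition}
Let $X\in\cC^{\alpha,1}$ be a vector field. The equation $V-\cP\phi_*V=X$ has a unique bounded solution. This solution and $Y=\cQ\phi_*V$ satisfy \eqref{eq:decomposition}, and $\n{V}_{\alpha,1}+\n{Y}_{\alpha,1}\leq C\n{X}_{\alpha,1}$.
\end{prop}

The proof depends on the following lemma, which will be needed again in \S\ref{sec:coboundary}.

\begin{lemma}\label{lem:C1}
For every vector field $W\in\cC^{\alpha,1}$ and every $n \geq 0$,
\[
\n{\cQ\phi_*W}_{\alpha,1}\leq C\n{W}_{\alpha,1}, \qquad \n{\cL^nW}_{\alpha,1}\leq C\theta^n\n{W}_{\alpha,1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, $\phi_*$ is bounded on $\cC^{\alpha,1}$. With Lemma \ref{lem:Q}, this gives the first bound. Differentiating $\cL W=\cP\phi_*W$ by the Leibniz rule and \eqref{eq:chain}, we get
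\begin{equation}\label{eq:commutation}
D(\cL W) = \cL(DW)+RW,
\end{equation}
where
\[
(RW)(v) = \cP H(\cQ v,\phi_*W)+(\nabla_{\cQ v}\cP)\,\phi_*W .
\]
No derivative of $W$ appears in $RW$, so $\n{RW}_\alpha\leq C\n{W}_\alpha$ by Lemma \ref{lem:Q}. Iterating \eqref{eq:commutation} gives
\[
D(\cL^nW) = \cL^n(DW)+\sum_{k=0}^{n-1}\cL^{n-1-k}R\,\cL^kW .
\]
By Proposition \ref{prop:contraction}, the right-hand side has $\cC^\alpha$ norm at most $C(n+1)\theta^n\n{W}_{\alpha,1}$. The factor $n+1$ is absorbed by increasing $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decomposition}]
The unique bounded solution is $V=\sum_{n\geq0}\cL^nX$, by Proposition \ref{prop:contraction}. Lemma \ref{lem:C1} shows that this series converges in $\cC^{\alpha,1}$ and gives the bounds on $V$ and $Y$. Finally, $X = V-\cP\phi_*V = V-\phi_*V+Y$.
\end{proof}

\section{Unstable contribution}\label{sec:unstable}

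In this section we give a formula for the function $\rho_Y$ of Step 3. The field of endomorphisms ${}^t\dd\phi\,\dd\phi$ is $\cC^{1+\alpha}$, and
\[
J^2=\det\big(\cQ\,{}^t\dd\phi\,\dd\phi\,\cQ+\cP\big)
\]
is bounded away from zero. Hence $\log J\in\cC^{\alpha,1}$ by Lemma \ref{lem:Q}. By Proposition \ref{prop:contraction}, the series
\begin{equation}\label{eq:sigma}
\sigma = -\sum_{k\geq1}\cL^k(D\log J)
\end{equation}
defines an $\alpha$-H\"older one-form.

\begin{prop}\label{prop:unstable}
Let $Y\in\cC^{\alpha,1}$ be an unstable vector field. The function
\begin{equation}\label{eq:rho}
\rho_Y = -\tr DY-\sigma(Y)
\end{equation}
is $\alpha$-H\"older and satisfies \eqref{eq:ibp}. Moreover, for $f\in\cC^1$ and $n \geq 0$,
\begin{equation}\label{eq:unstable}
\big|\mu\big(Y(f\circ\phi^n)\big)\big| = |\mu(f\circ\phi^n\,\rho_Y)| \leq C\theta^n\n{Y}_{\alpha,1}\n{f}_{\cC^1}.
\end{equation}
\end{prop}

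\begin{proof}
The bound $\n{\rho_Y}_\alpha\leq C\n{Y}_{\alpha,1}$ is clear from \eqref{eq:rho}. By a partition of unity, it suffices to prove \eqref{eq:ibp} when $g$ has compact support in a box.

Take the logarithm of \eqref{eq:density} with $y$ fixed. Since $D(\log J\circ\phi^{-k})=\cL^k(D\log J)$ and \eqref{eq:sigma} converges uniformly, we may differentiate term by term. Thus $h_z$ is $\cC^1$ and $D\log h_z=\sigma$ on $\Delta_z$. The Riemannian divergence of $Y$ on $\Delta_z$ is $\tr DY$, so
\[
\Div_{\Delta_z}(g\,h_zY) = \big(Yg+g\,\sigma(Y)+g\tr DY\big)h_z = (Yg-g\rho_Y)\,h_z .
\]
The field $g\,h_zY$ is $\cC^1$ with compact support in $\Delta_z$, so its divergence has zero integral against $m_z$. Integrating against $\nu$ gives \eqref{eq:ibp}.

Applying \eqref{eq:ibp} to the locally constant function $g=\mathbf{1}_{M_j}$ shows that $\rho_Y$ has zero integral over each $M_j$. Then \eqref{eq:unstable} follows from \eqref{eq:ibp} with $g=f\circ\phi^n$ and from \ref{F3}.
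\end{proof}

\begin{remark}\label{rem:computation}
The proofs also show how to carry out Steps 1--3 once $E_u$ is known. Besides \eqref{eq:sigma}, we have
\[
S=\sum_{n\geq0}\cL^n\big(\cP H(\cQ\,\cdot,\cQ\,\cdot)\big), \quad V=\sum_{n\geq0}\cL^nX, \quad DV=\sum_{n\geq0}\cL^n(DX+RV),
\]
the last by \eqref{eq:commutation}. The quantities $D\cQ$, $Y$, $DY$ and $\rho_Y$ are finite algebraic expressions in these and in the data. Truncating any of the four series after $n$ terms causes a uniform error $O(\lambda^{-n})$, and the truncated sum at $x$ only uses values along a backward orbit of $x$ of length $n+1$. The integrands in Step 4 are H\"older; their numerical integration is a separate question, treated in \cite[\S 6]{CJ}.
\end{remark}

\section{Coboundary contribution}\label{sec:coboundary}

It remains to evaluate Ruelle's series on a coboundary. Fix $f\in\cC^1$ and, for a continuous vector field $W$, set
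\[
a_n(W) = \mu\big(W(f\circ\phi^n)\big).
\]
The chain rule gives $W(g\circ\phi)=((\phi_*W)g)\circ\phi$. Since $\mu$ is invariant, it follows that
\begin{equation}\label{eq:shift}
a_{n+1}(W)=a_n(\phi_*W).
\end{equation}

\begin{lemma}\label{lem:telescope}
For every vector field $V\in\cC^{\alpha,1}$, the series $\Psi_\phi(V-\phi_*V,f)$ converges to $\mu(Vf)$.
\end{lemma}

This is a consequence of the next estimate, which extends the bound in \eqref{eq:unstable} to vector fields that need not be unstable.

\begin{lemma}\label{lem:decay}
For every vector field $W\in\cC^{\alpha,1}$ and every $n \geq 0$,
\[
|a_n(W)|\leq C\theta^n\n{W}_{\alpha,1}\n{f}_{\cC^1}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:telescope}]
By \eqref{eq:shift}, the sum of the first $L$ terms is $a_0(V)-a_L(V)$. We have $a_0(V)=\mu(Vf)$, and $a_L(V)\to0$ by Lemma \ref{lem:decay}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
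Since $\phi_*=\cL+\cQ\phi_*$, the relation \eqref{eq:shift} reads
\[
a_{n+1}(W)=a_n(\cL W)+a_n(\cQ\phi_*W).
\]
By induction on $n$,
\begin{equation}\label{eq:Duhamel}
a_n(W) = a_0(\cL^nW)+\sum_{k=0}^{n-1}a_{n-1-k}\big(\cQ\phi_*\cL^kW\big).
\end{equation}
The first term is at most $C\lambda^{-n}|W|_\infty\n{f}_{\cC^1}$ in absolute value. The field $\cQ\phi_*\cL^kW$ is unstable, and its $\cC^{\alpha,1}$ norm is at most $C\theta^k\n{W}_{\alpha,1}$ by Lemma \ref{lem:C1}. By \eqref{eq:unstable}, the term of index $k$ is therefore bounded by $C\theta^{n-1-k}\theta^k\n{W}_{\alpha,1}\n{f}_{\cC^1}$. Summing over $k$ and increasing $\theta$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Lemma \ref{lem:Q} together with Proposition \ref{prop:decomposition}. Now take any decomposition \eqref{eq:decomposition} with $Y,V\in\cC^{\alpha,1}$. Proposition \ref{prop:unstable} gives (ii), and
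\[
a_n(X) = a_n(V-\phi_*V)+\mu(f\circ\phi^n\,\rho_Y).
\]
Sum over $n$. The first terms add up to $\mu(Vf)$ by Lemma \ref{lem:telescope}, and the second form a convergent series by \eqref{eq:unstable}. This proves \eqref{eq:S3}. The error in Step 4 is the tail of that series, which is at most $C\theta^L\n{Y}_{\alpha,1}\n{f}_{\cC^1}$. For the decomposition of Step 2, we have $\n{Y}_{\alpha,1}\leq C\n{X}_{\alpha,1}$.
\end{proof}

\section{Extension to hyperbolic attractors}\label{sec:attractors}

An extension to attractors is outlined in \cite[\S 7]{CJ}, where it requires a further adaptation of the anisotropic spaces. Our proof carries over directly. Let $O$ be an open subset of $M$ and $\phi:O\to O$ a $\cC^r$ embedding, $r>2$. Suppose that $K=\bigcap_{n\geq0}\phi^n(O)$ is a compact hyperbolic set on which $\phi$ is transitive, and let $\mu$ be its SRB measure \cite{Rue76,Bow}.

\begin{thm}\label{thm:attractor}
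Theorem \ref{thm:main} holds for $\phi$, with all tensor fields and their norms taken over $K$, and with $f$ and $g$ of class $\cC^1$ on a fixed neighbourhood of $K$.
\end{thm}

\begin{proof}
The leaves through points of $K$ are contained in $K$, so $D$ and $\cC^{\alpha,1}$ make sense for fields defined only on $K$. The facts \ref{F1}--\ref{F3} hold with $K$ in place of $M$, by the same references. The boxes are now relatively open in $K$, and the $M_j$ are the mixing components of $K$. Each $\phi^{-n}$ is $\cC^r$ near $K$, hence Lipschitz on $K$. Every proof above then applies as written, with one change: in Proposition \ref{prop:unstable}, replace $\mathbf{1}_{M_j}$ by a smooth function equal to $1$ near $M_j$ and to $0$ near the other components.
\end{proof}

\begin{thebibliography}{EHL04}

\bibitem[Bow75]{Bow}
R.~Bowen.
\newblock {\em Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}.
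\newblock Lecture Notes in Mathematics 470. Springer, 1975.

\bibitem[CJ22]{CJ}
N.~Chandramoorthy and M.~J\'ez\'equel.
\newblock Rigorous justification for the space-split sensitivity algorithm to compute linear response in Anosov systems.
\newblock {\em Nonlinearity}, 35, 2022. doi:10.1088/1361-6544/ac7692. Statement numbers refer to arXiv:2109.02750.

\bibitem[CW22]{CW}
N.~Chandramoorthy and Q.~Wang.
\newblock Efficient computation of linear response of chaotic attractors with one-dimensional unstable manifolds.
\newblock {\em SIAM J. Appl. Dyn. Syst.}, 21, 2022. arXiv:2103.08816.

\bibitem[EHL04]{EHL}
G.~Eyink, T.~Haine, and D.~Lea.
\newblock Ruelle's linear response formula, ensemble adjoint schemes and L\'evy flights.
\newblock {\em Nonlinearity}, 17:1867--1889, 2004.

\bibitem[GL06]{GL}
S.~Gou\"ezel and C.~Liverani.
\newblock Banach spaces adapted to Anosov systems.
\newblock {\em Ergodic Theory Dynam. Systems}, 26:189--217, 2006.

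\bibitem[HP70]{HP}
M.~Hirsch and C.~Pugh.
\newblock Stable manifolds and hyperbolic sets.
\newblock In {\em Global Analysis}, Proc. Sympos. Pure Math. 14, pages 133--163. Amer. Math. Soc., 1970.

\bibitem[Jia12]{Jia}
M.~Jiang.
\newblock Differentiating potential functions of SRB measures on hyperbolic attractors.
\newblock {\em Ergodic Theory Dynam. Systems}, 32:1350--1369, 2012.

\bibitem[KH95]{KH}
A.~Katok and B.~Hasselblatt.
\newblock {\em Introduction to the Modern Theory of Dynamical Systems}.
\newblock Cambridge University Press, 1995.

\bibitem[LY85]{LY}
F.~Ledrappier and L.-S. Young.
\newblock The metric entropy of diffeomorphisms. Part I.
\newblock {\em Ann. of Math.}, 122:509--539, 1985.

\bibitem[Ni20]{Ni}
A.~Ni.
\newblock Fast differentiation of hyperbolic chaos.
\newblock arXiv:2009.00595, 2020.

\bibitem[NT21]{NT}
A.~Ni and Y.~Tong.
\newblock Recursive divergence formulas for perturbing unstable transfer operators and physical measures.
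\newblock arXiv:2108.13863, 2021.

\bibitem[PS82]{PS}
Ya.~Pesin and Ya.~Sinai.
\newblock Gibbs measures for partially hyperbolic attractors.
\newblock {\em Ergodic Theory Dynam. Systems}, 2:417--438, 1982.

\bibitem[Rue76]{Rue76}
D.~Ruelle.
\newblock A measure associated with Axiom A attractors.
\newblock {\em Amer. J. Math.}, 98:619--654, 1976.

\bibitem[Rue97]{Rue97}
D.~Ruelle.
\newblock Differentiation of SRB states.
\newblock {\em Comm. Math. Phys.}, 187:227--241, 1997.

\bibitem[Rue03]{Rue03}
D.~Ruelle.
\newblock Differentiation of SRB states: correction and complements.
\newblock {\em Comm. Math. Phys.}, 234:185--190, 2003.

\bibitem[SW21]{SW}
A.~\'Sliwiak and Q.~Wang.
\newblock Space-split algorithm for sensitivity analysis of discrete chaotic systems with unstable manifolds of arbitrary dimension.
\newblock arXiv:2109.13313, 2021.

\bibitem[Yoc95]{Yoc}
J.-C. Yoccoz.
\newblock Introduction to hyperbolic dynamics.
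\newblock In {\em Real and Complex Dynamical Systems}, pages 265--291. Kluwer, 1995.

\bibitem[You02]{You}
L.-S. Young.
\newblock What are SRB measures, and which dynamical systems have them?
\newblock {\em J. Stat. Phys.}, 108:733--754, 2002.

\end{thebibliography}

\end{document}
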